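\documentclass[11pt,centertags]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{main}{Theorem}
\newtheorem{maincor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notations}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\oW}{\overline{W}}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Nonnegatively curved $3$-manifolds in $\R^5$ with finite fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed $3$-manifold with finite fundamental group which is immersed in $\R^5$ with nonnegative sectional curvature is simply connected. In particular, neither $\R P^3$ nor any other nontrivial lens space has such an immersion. This decides the case left open in the classification of Florit and Ziller. As a corollary, we obtain the exact list of closed manifolds of dimension $n\geq3$ that occur as nonnegatively curved submanifolds of $\R^{n+2}$.
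\end{abstract}
\maketitle

\section{Introduction}

By classical theorems of Chern--Lashof \cite{CL58} and Sacksteder \cite{Sa60}, a closed hypersurface of $\R^{n+1}$, $n\geq2$, with nonnegative sectional curvature bounds a convex body. The main tool in codimension two is the Chern--Lashof formula
\begin{equation}\label{CL}
\int_{S^{n+1}}m_k(z)\,dz=\int_M\int_{\{z\perp T_xM,\ |z|=1,\ \operatorname{ind}A_z=k\}}|\det A_z|\,dz\,dx,
\end{equation}
where $A_z$ is the shape operator of $M^n\subset\R^{n+2}$ and $m_k(z)$ counts the critical points of index $k$ of the height function in the direction $z$. Moore \cite{Mo78} combined it with an observation of Weinstein \cite{We70} to show that positively curved submanifolds of codimension two are homotopy spheres. Baldin and Mercuri \cite{BM80} carried the method over to nonnegative curvature. Florit and Ziller \cite{FZ16} then proved that a closed nonnegatively curved $M^n\subset\R^{n+2}$, $n\geq3$, is diffeomorphic to a sphere, a product of two spheres, the nonorientable quotient $(S^{n-1}\times S^1)/\Z_2$, or a $3$-dimensional lens space.

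The first three possibilities occur. For a nontrivial lens space, Florit and Ziller showed that the set of flat points would have Hausdorff dimension at least two. Whether such an immersion exists was left open; see also the introduction of \cite{FZ20}. The difficulty is that the flat set may be very irregular. Our purpose is to exclude lens spaces with no assumption on this set. All manifolds and maps are $C^\infty$.

\begin{main}\label{main thm}
Let $M$ be a closed connected Riemannian $3$-manifold with nonnegative sectional curvature and finite fundamental group. If $M$ admits an isometric immersion into $\R^5$, then $M$ is simply connected.
\end{main}

\begin{maincor}\label{main cor}
A closed connected manifold of dimension $n\geq3$ admits an immersion into $\R^{n+2}$ with nonnegative sectional curvature if and only if it is diffeomorphic to $S^n$, to $S^k\times S^{n-k}$ with $1\leq k\leq n-1$, or to the nonorientable quotient $(S^{n-1}\times S^1)/\Z_2$. In particular, its fundamental group is then trivial or infinite cyclic.
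\end{maincor}

\begin{proof}[Proof of Corollary \ref{main cor} from Theorem \ref{main thm}]
Theorem \ref{main thm} removes the nontrivial lens spaces from the list of \cite{FZ16} recalled above. Spheres and their products have the standard embeddings, and the nonorientable example is constructed in \cite{FZ16}.
\end{proof}

\textbf{Plan of the proof:} In outline, our argument resembles the scheme by which Connell, Ruan and Wang \cite{CRW} treat nonpositively curved $4$-manifolds with $\chi=0$. There, a signed curvature integrand is forced to vanish, the Bianchi identities and a first variation turn the resulting degeneracy into a codimension one foliation, and a global argument shows that this foliation cannot exist everywhere. Here the integrand comes from \eqref{CL} instead of the Gauss--Bonnet--Chern formula.
\begin{enumerate}
\item If $H_1(M;\Z/p)\neq0$, a nonnegative integrand obtained from \eqref{CL} vanishes identically. By the Codazzi equation, the set where the second fundamental form has no kernel is foliated by locally convex surfaces lying in affine $3$-spaces. The pointwise structure and this foliation are known \cite{Mo78,BM80,FZ16}. See Section \ref{s2}.
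\item The same equality says that a contractible loop in a half-space bounds there. Perturbing the height function that defines a leaf, we deduce that almost every leaf continues through the flat set and closes up to a convex sphere. This is the main new step, and it uses Kuiper's method of top-sets \cite{Ku84}. See Section \ref{s3}.
\item If $\pi_1(M)$ is finite, these spheres separate $M$. They do not cross each other, and this is incompatible with the recurrence of the nullity geodesics. See Section \ref{s4}.
\end{enumerate}
Section \ref{s5} discusses the role of the hypotheses.

\section{Preliminaries}\label{s2}

\begin{notation}
In Sections \ref{s2} and \ref{s3}, $f:M^3\to\R^5$ is an isometric immersion of a closed connected manifold with nonnegative sectional curvature, and $H_1(M;\Z/p)\neq0$ for a prime $p$.
\end{notation}

We view $T_xM$ as a subspace of $\R^5$. Let $\alpha$ be the second fundamental form, $A_z=\la\alpha,z\ra$ and $\Delta=\ker\alpha$. Let $V$ be the set of nonflat points, $U$ the set where $\Delta=0$, and $F$ the set of flat points where $\dim\Delta=1$. An affine function on $\R^5$ is also regarded as a function on $M$. Its Hessian at a critical point is $A_z$, where $z$ is its Euclidean gradient.

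A \emph{lift} of $Y\subset\R^5$ is a continuous map $s:Y\to M$ with $f\circ s=\mathrm{id}$, or its image. Since $f$ is an immersion, two lifts of a connected set which agree at a point coincide. Also, a compact connected subset of $M$ mapped into a line is a point or a lifted segment.

The Gauss equation gives $\la\alpha(X,X),\alpha(Y,Y)\ra\geq|\alpha(X,Y)|^2$. Hence
\begin{equation}\label{null}
\alpha(X,X)=0\implies X\in\Delta,
\end{equation}
and the tangent space is constant along any lifted segment. Moreover \cite{We70}, the vectors $\alpha(X,X)$ at a point lie in a quadrant. So there is an orthonormal normal frame $(\xi,\eta)$ with $A:=A_\xi\geq0$ and $B:=A_\eta\geq0$. We call such a frame \emph{admissible}. At a flat point $A$ and $B$ have rank at most one. At a point of $F$ we thus have $A=a\otimes a$ and $B=b\otimes b$, with $a,b$ independent.

\subsection{The equality case of the Chern--Lashof formula}

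\begin{lemma}\label{equality}
\begin{enumerate}[label=(\alph*)]
\item At each point of $U$ there is an admissible frame with $\operatorname{rank}A=2$ and $\operatorname{rank}B=1$.
\item For every affine function $\ell$, a loop in $\{\ell>0\}$ which is contractible in $M$ is trivial in $H_1(\{\ell>0\};\Z/p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta(x)$ be the integral of $\pm|\det A_z|$ over the unit normal circle at $x$, with the plus sign exactly when $A_z$ is definite. This is a continuous function. In an admissible frame, $\det(sA+tB)=\sum d_is^{3-i}t^i$ with $d_i\geq0$. So $|\det(sA-tB)|\leq\det(sA+tB)$ for $s,t>0$, and $\delta\geq0$. On the other hand, the Morse inequalities over $\Z/p$ give $m_1\geq m_0$ and $m_2\geq m_3$. By \eqref{CL},
\[
\int_M\delta=\int_{S^4}(m_0+m_3-m_1-m_2)\leq0.
\]
Thus $\delta\equiv0$, and $m_1=m_0$ for almost every $z$.

From $\delta=0$ we get that $sA-tB$ is never definite for $s,t>0$, so $d_0=d_3=0$. We then get $d_1d_2=0$. On $U$ the form $A+B$ is definite, so we may order the frame to have $d_1>0=d_2$. Then $A$ has rank two. If $B$ had rank two, $d_2=0$ would give $\ker B\subset\ker A$. This proves (a).

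Given a loop as in (b), choose a Morse height function with $m_1=m_0$ and a regular sublevel set which contains the loop and lies in $\{\ell>0\}$. In the Morse complex of $M$ over $\Z/p$, the space of $1$-cycles has dimension $m_1-(m_0-1)=1$. Since $H_1\neq0$, there are no nonzero $1$-boundaries. The sublevel set corresponds to a subcomplex, so its first homology injects into that of $M$.
\end{proof}

On $U$ we always use the frame of (a). There $\det(sA+tB)=d_1s^2t$, so the singular shape operators are the multiples of $A$ and of $B$. In particular $U\subset V$. On $V$ the nullity of the curvature tensor is a line, spanned by a unit vector $\nu$. This line is $\ker A$ on $U$ and $\Delta$ on $V\setminus U$. Put $\kappa=|\alpha(\nu,\nu)|$. Then $U=\{\kappa>0\}$ and $\alpha(\nu,\nu)=\kappa\eta$ on $U$. The set $U$ is nonempty, since it contains the points farthest from the origin.

\subsection{The foliation of $U$}

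Suppose that $(\xi,\eta)$ is a smooth admissible frame on an open set where $B$ has rank one. Write $d\eta=-B+w\,\xi$. The Codazzi equation gives
\[
w(X)A(Y,Z)=w(Y)A(X,Z)\qquad\text{for }X,Y,Z\in\ker B.
\]
On $\ker B$, the form $A$ is definite at points of $U$, and it is nonzero with kernel $\Delta$ at points of $F$. Hence
\begin{equation}\label{codazzi}
d\eta=0\text{ on }\ker B\text{ at points of }U,\qquad d\eta=0\text{ on }\Delta\text{ at points of }F.
\end{equation}
So $\eta$ has rank one on $U$, and $\ker B$ is tangent to a foliation of $U$ transverse to $\nu$. The word \emph{leaf} will refer to this foliation. For $q\in U$ put
\[
\ell_q=\la\,\cdot-f(q),\eta(q)\ra,\qquad e=-d\eta(\nu)/\kappa.
\]
The affine function $\ell_q$ depends only on the leaf of $q$, and $\la e,\nu\ra=1$.

We use the following theorem of Florit and Ziller \cite[Section 3]{FZ20}, which in dimension three goes back to Sekigawa and to Schmidt--Wolfson. \emph{If the curvature tensor of a closed $3$-manifold has nontrivial nullity everywhere, then the universal cover of each component of the nonflat set is isometric to $L\times\R$, where $L$ is a simply connected surface with nowhere vanishing curvature.} Thus $\nu$ is locally parallel, and the \emph{nullity geodesics} tangent to it are complete and stay in $V$.

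\begin{lemma}\label{slope}
\begin{enumerate}[label=(\alph*)]
\item For each compact set $C\subset L\times\R$, the vector $e$ is bounded on $C\cap\{\kappa>0\}$.
\item At points of $V\setminus U$, all shape operators are multiples of one semidefinite form of rank two.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $L\times\R$, with $\nu$ tangent to $\R$. For $X\in\ker B$ we have $\alpha(X,\nu)=0$, so $\nu$ is a constant vector along each leaf. Locally write $\ell_q=\ell_{\sigma(q)}$ and $\eta=\eta_{\sigma(q)}$ for a submersion $\sigma$ to an interval, and denote $\sigma$-derivatives by primes. Then $e=\eta'/\la\eta',\nu\ra$ is constant along leaves. Differentiating $\ell_{\sigma(q)}(f(q))=0$ twice along $\nu$, and using $\kappa=-\nu(\sigma)\la\eta',\nu\ra$, we find
\[
\ell'_\sigma=0,\qquad \kappa\,\ell''_\sigma=\la\eta',\nu\ra^2
\]
on the leaf. So the leaf lies in an affine $3$-space orthogonal to $\eta$ and $e$. It is strictly convex there, because $A>0$ on $\ker B$. On the leaf, $1/\kappa$ is locally the restriction of an affine function on this $3$-space. Any open piece of the leaf determines that function, so the same function works on the whole leaf. As $f(M)$ is bounded, $\kappa$ is bounded away from zero on each leaf.

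Locally a leaf is the graph of a function $\varphi$ on $L$, and $d\varphi(Y)=-\la Y,e\ra$. Thus
\begin{equation}\label{graph}
\Hess\varphi=-\la\xi,e\ra A|_{TL},\qquad |e|^2=1+|\nabla\varphi|^2+\la\xi,e\ra^2.
\end{equation}
The bounds on $\nabla\varphi$ and $1/\kappa$ show that paths in $L$ lift to the leaf. Hence each leaf is a graph over all of $L$.

Every half-line $\{y\}\times[u,\infty)$ or $\{y\}\times(-\infty,u]$ meets $\{\kappa>0\}$, since otherwise its image would be a ray. Leaves are disjoint. So for $y\in L$ and $R>0$ there is a closed ball $L_0$ about $y$ such that all leaves meeting $L_0\times[-R,R]$ lie between two fixed leaves. Their functions $\varphi$ are uniformly bounded on $L_0$. The eigenvalues of $A|_{TL}$ over $L_0$ lie between two positive constants, since their product is the curvature of $L$.

Suppose that $|e|\to\infty$ along a sequence of such leaves. Then $\psi=\varphi/|e|$ tends uniformly to zero and has bounded Hessian, so $\nabla\psi\to0$ on a smaller ball. By \eqref{graph}, $|\la\xi,e\ra|/|e|\to1$ there, so $\Hess\psi$ is uniformly definite. This contradicts $\psi\to0$ and proves (a).

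On $U$ we have $B=\kappa\,e^\top\otimes e^\top$, where $e^\top$ is the tangential part of $e$. By (a), $B\to0$ at points of $V\cap\partial U$, which gives (b) at those points. On $V\setminus\overline U$ the Codazzi equation gives $\nabla_\nu\alpha=0$. Following the nullity geodesic until it reaches $\overline U$, we obtain (b) in general.
\end{proof}

\subsection{Flat points with one-dimensional relative nullity}

At a point of $F\cup U$ the vectors $\alpha(X,X)$ include both edges of a quadrant. So the admissible frame is unique up to order, and it varies continuously.

\begin{lemma}\label{frame}
Let $Z\subset F$ be a point or a lifted segment. Then $Z$ has a neighborhood $O\subset F\cup U$ carrying a continuous admissible frame $(\zeta_1,\zeta_2)$ and a smooth unit vector field $r$ spanning $\Delta$ on $F\cap O$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item On an open subset of $O$ where $A_{\zeta_i}$ has rank one, $\zeta_i$ is smooth and $d\zeta_i(r)=0$.
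\item Both $\zeta_1$ and $\zeta_2$ are constant along any smooth curve in $F\cap O$ tangent to $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $Z$ we have $\dim\Delta\leq1$, and the image of $\alpha$ spans the normal plane. By Lemma \ref{slope}(b), a neighborhood $O$ lies in $F\cup U$. Choose a smooth plane field $\Pi$ transverse to $\Delta$ along $Z$. Along $Z$, the quadratic form $z\mapsto\det(A_z|_\Pi)$ has the two distinct null lines $\R\zeta_1$ and $\R\zeta_2$. After shrinking $O$, its null lines are spanned by smooth unit fields $\hat\zeta_1,\hat\zeta_2$. We have $\zeta_i=\hat\zeta_i$ on the closed set $O_i\subset O$ where $A_{\zeta_i}$ has rank one.

Let $r$ be orthogonal to the top eigenvectors of $A_{\hat\zeta_1}$ and $A_{\hat\zeta_2}$. Then $A_{\zeta_i}r=0$ on $O_i$, and (a) follows from \eqref{codazzi}. Since $O=O_1\cup O_2$, every point lies in the closure of the interior of some $O_i$, and $d\hat\zeta_i(r)=0$ at that point. Along a curve as in (b) the normal plane is constant, and $(\hat\zeta_1,\hat\zeta_2)=(\zeta_1,\zeta_2)$ is orthonormal. At each point one of the two vectors has zero derivative, hence both do.
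\end{proof}

\subsection{Loops across a ridge}

\begin{lemma}\label{loops}
\begin{enumerate}[label=(\alph*)]
\item Let $\ell$ be affine, and let $N\subset M$ be a compact cooriented surface with $\ell<0$ on $\partial N$. Then no loop in $\{\ell>0\}$ that is contractible in $M$ meets $N$ exactly once and transversely.
\item Let $q\in U$. No contractible loop crosses the leaf transversely at $q$ and has $\ell_q>0$ at all its other points.
\end{enumerate}
\end{lemma}

\begin{proof}
Intersection with $N$ defines a class in $H^1(\{\ell>0\};\Z/p)$, so (a) follows from Lemma \ref{equality}(b). For (b), let $N$ be a small disc about $q$ in the leaf, and let $m=\la\,\cdot-f(q),\xi(q)\ra$. Then $m>\delta$ on $\partial N$ for some $\delta>0$. Apply (a) to $\ell_q+\epsilon(\delta-m)$ with $\epsilon>0$ small.
\end{proof}

We will produce loops as follows. Let $Z$ be a connected set of critical points of an affine function $\ell$, with $\ell=0$ on $Z$. Let $X$ be a vector field near $Z$ with $\Hess\ell(X,X)>0$ on $Z$. In a neighborhood of $Z$ where $X^2\ell>0$, the \emph{ridge} $R=\{X\ell=0\}$ is a smooth surface containing $Z$. Through each point of $R$ choose a short flow segment of $X$ centered there, with length depending smoothly on the point. On each segment $\ell$ is strictly convex, with its minimum on $R$. Replace $R$ by a connected open neighborhood of $Z$ in $R$ such that $\ell>0$ at both ends of every segment.

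Given $x_1\neq x_2$ in $R$, join them by a path in $R$. The segments through this path form a band. Its boundary is a contractible loop $\Lambda(x_1,x_2)$, which meets $R$ only at $x_1$ and $x_2$, transversely. Off the segments through these two points, $\ell>0$ on the loop.

\subsection{A Sard lemma and a filling lemma}

\begin{lemma}\label{sard}
Let $E:N\to\R^m$ and $\tau:N\to\R$ be smooth maps on a manifold $N$. For almost every $t$, at each point of $E^{-1}(0)\cap\tau^{-1}(t)$ there is a vector in $\ker dE$ on which $d\tau=1$.
\end{lemma}

\begin{proof}
We use induction on $\dim N$, the case of dimension zero being trivial. Call a point of $E^{-1}(0)$ bad if $d\tau$ vanishes on $\ker dE$. Bad points with $dE=0$ are critical for $\tau$, and Sard's theorem applies. Any other bad point lies on one of the hypersurfaces $\{E_i=0,\ dE_i\neq0\}$, and it is bad for the restrictions of $E$ and $\tau$ to that hypersurface.
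\end{proof}

\begin{lemma}\label{fill}
Let $D\subset\R^5$ be a two-dimensional compact convex set. Let $s$ be a lift of $\partial D$ along which the tangent space of $M$ is constant and contains the directions of $D$. Then $s$ extends to a lift of $D$ with the same tangent space.
\end{lemma}

\begin{proof}
Cut $D$ along a diameter. By uniqueness of lifts, it suffices to treat one part. In orthonormal coordinates this part is $\{\beta(y_1)\leq y_2\leq0\}$, where $\beta$ is convex and vanishes at the ends of its interval. The vector $v=\partial/\partial y_2$ is parallel along $s$. Put
\[
\Psi(y_1,y_2)=\exp_{s(y_1,\beta(y_1))}\big((y_2-\beta(y_1))v\big).
\]
Suppose that $f\circ\Psi=\mathrm{id}$ on $\{y_2\leq h\}$. This holds for $h=\min\beta$. Up to height $h$ the vertical geodesics are straight segments, so their Jacobi operators vanish by \eqref{null}. Hence there is $\delta>0$, depending only on the maximal curvature, such that the second Rauch comparison theorem \cite[Chapter 1]{CE} applies up to height $h+\delta$.

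Almost everywhere, $\partial_1\Psi$ is a normal Jacobi field along a vertical geodesic, with initial length one and initial derivative zero. So $|\partial_1\Psi|\leq1$, and $\Psi$ is $1$-Lipschitz on $\{y_2\leq h+\delta\}$. The $1$-Lipschitz map $f\circ\Psi$ fixes both ends of each horizontal chord of this set, hence fixes the chord. After finitely many steps $\Psi$ is a lift. The tangent space is constant along the lifted chords.
\end{proof}

\section{Leaves close up to convex spheres}\label{s3}

Let $\gamma$ be a unit speed nullity geodesic, and let $J=\{t:\gamma(t)\in U\}$. This is a nonempty open set. For $t\in J$ write $\ell_t=\ell_{\gamma(t)}$ and $\eta_t=\eta(\gamma(t))$, and denote $t$-derivatives by primes. At $\gamma(t)$ we have $\ell_t=\ell_t'=0$ and $\ell_t''=\kappa>0$, and $\eta_t,\eta'_t$ are independent. So $\ell_t,\ell_t',\ell_t''$ are linearly independent. Define
\[
P_t=\{\ell_t=\ell_t'=0\}\subset\R^5,\qquad Q_t=P_t\cap\{\ell_t''=0\},\qquad \Sigma_t=\{x\in M:\ell_t=0,\ d_x\ell_t=0\}.
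\]
Here $P_t$ is an affine $3$-space, and $Q_t$ is a plane or empty. Near $\gamma(t)$ the set $\Sigma_t$ is the leaf through $\gamma(t)$.

\begin{proposition}\label{sphere}
For almost every $t\in J$ there is a convex body $\cK_t\subset P_t\cap\{\ell''_t\geq0\}$ whose boundary has a lift $\cS_t\subset\Sigma_t$. The sphere $\cS_t$ is smooth away from $f^{-1}(Q_t)$, and it agrees with the leaf near $\gamma(t)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{sard}, in charts of $M\times J$, to the equations $\ell_t=0$, $d\ell_t=0$. For almost every $t$ we get $\ell'_t=0$ on $\Sigma_t$. Add this equation and apply the lemma again. For almost every $t$, at each $x\in\Sigma_t$ there is then a vector $X$ with
\begin{equation}\label{X}
A_{\eta_t}X=-\nabla\ell'_t,\qquad A_{\eta_t}(X,X)=\ell_t''(x),
\end{equation}
where $\nabla$ is the gradient on $M$. Finally, apply the lemma on $M\times M\times J$, with the extra equation $T_xM=T_{x_1}M$. For almost every $t$, whenever $x,x_1\in\Sigma_t$ have the same tangent space, we can choose $X$ at $x$ and $X_1$ at $x_1$ satisfying \eqref{X} and
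\begin{equation}\label{pair}
\alpha_x(X,\cdot)=\alpha_{x_1}(X_1,\cdot).
\end{equation}
Fix such a $t$ and drop it from the notation. In particular, $\eta$ now denotes the constant vector $\eta_t$.

Let $W$ be the component containing $\gamma(t)$ of the set of points in $\Sigma$ where $\ell''>0$ and $A_\eta$ has exactly one positive eigenvalue. By \eqref{X}, this set is closed in $\{\ell''>0\}$, and $\nabla\ell'\neq0$ on it. So $\oW\setminus W\subset f^{-1}(Q)$, and $W$ lies in the smooth surface
\[
S=\{x\in M:\ell'=0,\ \nabla\ell'\neq0\}.
\]
Let $\cK\subset P$ be the convex hull of $f(\oW)$. It has interior, because $W$ contains a strictly convex piece of leaf. We extend affine functions on $P$ to $\R^5$ by the orthogonal projection $\pi$ onto $P$. By a face we mean a proper face of $\cK$, not necessarily exposed. The proof has five steps.

\medskip
\textbf{Step 1: Half-spaces cut $\oW$ into at most one piece away from $Q$.} Say that a compact set $Y\subset\oW$ has property $(*)$ if any component of $Y$ contained in $W$ is all of $Y$. We show that $\oW\cap\{\lambda\geq0\}$ has $(*)$ for every affine function $\lambda$ on $P$.

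On $W$ the top eigenvalue of $A_\eta$ is simple, and $A_\eta\leq0$ on the orthogonal complement of its eigenline. By \eqref{X}, $d\ell'$ does not vanish on this eigenline, so it orients it. The top eigenvector of $\Hess\ell$ therefore defines a vector field near $W$, and a ridge $R\supset W$ in $\{\ell''>0\}$. We have $\ell\leq0$ on $R$. Indeed, if $\ell(x_2)>0$, then $\Lambda(\gamma(t),x_2)$ contradicts Lemma \ref{loops}(b). It follows that the points of $W^+=R\cap\{\ell=0\}$ are critical for $\ell$, with exactly one positive eigenvalue. So $W$ is a component of $W^+$.

Let $Z\subset W$ be a component of $\oW\cap\{\lambda\geq0\}$, and suppose that this set has a point $x\notin Z$. Then $Z$ is a compact component of the locally compact space $W^+\cap\{\lambda\geq0\}$. So there is a compact surface $N\subset R$ containing $Z$ in its interior, with $x\notin N$, whose boundary misses $W^+\cap\{\lambda\geq0\}$. Choose $\delta>0$ such that $\lambda+\delta<0$ on $W^+\cap\partial N$. Choose $x_1\in Z$, and choose $x_2\in W\setminus N$ near $x$ with $\lambda(x_2)+\delta>0$. For small $\epsilon>0$, the function $\ell+\epsilon(\lambda+\delta)$ is negative on $\partial N$ and positive on $\Lambda(x_1,x_2)$. This contradicts Lemma \ref{loops}(a).

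Property $(*)$ passes to decreasing intersections $Y=\bigcap Y_i$. Indeed, if $Y$ has a component in the relatively open subset $W$ of $\oW$, then so does $Y_i$ for large $i$. Then these $Y_i$ are connected, and so is $Y$. Now if $\lambda_0\leq0$ on $\cK$, the sets $\oW\cap\{\lambda_0+\epsilon\lambda\geq0\}$ decrease to $\oW\cap\{\lambda_0=0,\ \lambda\geq0\}$ as $\epsilon\downarrow0$. Iterating this, we conclude that
\begin{equation}\label{faces}
\oW\cap f^{-1}(\Phi)\text{ has property }(*)\text{ for every face }\Phi.
\end{equation}

\medskip
\textbf{Step 2: At points of $\oW\setminus W$ the tangent space of $M$ is parallel to $P$.} We must show that $\nabla\ell'=0$ at such a point $x$. Suppose not. Since $\ell''(x)=0$, \eqref{X} shows that $A_\eta$ is indefinite at $x$.

Let $I$ be the relatively open subset of $\oW$ where $A_\eta$ is indefinite. No point of $\oW$ is isolated, so $A_\eta$ has rank two on $I$. Thus $I\subset F$ by Lemmas \ref{equality}(a) and \ref{slope}(b), and near each point of $I$ the set $\Sigma$ lies in a smooth curve. Since $\oW$ is a continuum and $I\neq\oW$, the component $\sigma$ of $x$ in $I$ has a point $x_1\in\oW\setminus I$ in its closure. So $\sigma$ is a smooth arc tangent to $\ker A_\eta=\Delta$. The tangent space of $M$ is constant along $\sigma$, and so is the admissible frame $(\zeta_1,\zeta_2)$, by Lemma \ref{frame}(b). We have $\eta=c_1\zeta_1+c_2\zeta_2$ with $c_1c_2<0$.

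Take $X,X_1$ as in \eqref{pair}. At $x$ we have $c_1a(X)^2+c_2b(X)^2=0$ and $A_\eta X\neq0$. Hence $a(X)b(X)\neq0$, and $\alpha(X,\cdot)$ has rank two. By \eqref{pair}, $\dim\Delta\leq1$ at the flat point $x_1$, so $x_1\in F$. By continuity its admissible frame is $(\zeta_1,\zeta_2)$. Then $A_\eta$ is indefinite at $x_1$, a contradiction.

\medskip
\textbf{Step 3: Faces of dimension at most one.} The extreme points of $\cK$ lie in $f(\oW)$. So by \eqref{faces}, if a face $\Phi$ of dimension at most one misses $Q$, then $\oW\cap f^{-1}(\Phi)$ is a lift of $\Phi$.

No one-dimensional face has exactly one endpoint in $Q$. Otherwise \eqref{faces} would give a lifted segment from a point of $W$ to a point of $\oW\setminus W$. The tangent space is constant along it. This contradicts Step 2, since $\nabla\ell'\neq0$ on $W$.

\medskip
\textbf{Step 4: $W$ is open in $S$ near the contact set of a dense set of supporting planes missing $\cK\cap Q$.} For a unit vector $n$ parallel to $P$, let $\Phi(n)$ be the face on which $\la\cdot,n\ra$ is maximal, and let $Z(n)=\oW\cap f^{-1}(\Phi(n))$. Let $\Omega\subset S^2$ be the open set of those $n$ for which $\Phi(n)$ misses $Q$. It is connected: if $Q\neq\emptyset$, it is star-shaped about the direction of the gradient of $\ell''|_P$. Let $G$ be the open set of $n\in\Omega$ for which $W$ contains a neighborhood of $Z(n)$ in $S$. Step 1, applied to the outer half-space bounded by the tangent plane of the leaf at $\gamma(t)$, shows that $G\neq\emptyset$. We claim that \emph{$G$ is dense in $\Omega$}.

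Near $W$ the map $\pi\circ f|_S$ is an immersion. Let $\mathbf n$ be its Gauss map, defined up to sign. For almost every $v\in S^2$, the map $\mathbf n$ is transverse to the great circle $v^\perp$, and this circle misses the countably many normals of two-dimensional faces. It suffices to prove that $G\cap v^\perp$ is closed in $\Omega\cap v^\perp$ for such $v$. Indeed, such circles then show that $\overline G\cap\Omega$ is open, hence equal to $\Omega$.

So let $n_i\in G\cap v^\perp$ converge to $n_0\in\Omega$, with $n_i\neq\pm n_0$. By Step 3, $Z=Z(n_0)$ is a point or a lifted segment. Choose $x_i\in Z(n_i)$ converging, after passing to a subsequence, to some $x_0\in Z$. At $x_i$ we have $\mathbf n=\pm n_i$ and $TS\subset\ker A_\eta$. Hence $A_\eta$ has rank one at $x_0$, and $\mathbf n=\pm n_0$ along $Z$. If $x_0\in V$, then $x_0\in U$ by Lemma \ref{slope}(b). In that case $Z=\{x_0\}$, the leaf of $x_0$ lies in $\Sigma$, and $n_0\in G$. We may therefore assume that $x_0$ is flat. If $Z$ is a segment, all its points are flat, since they have $\Delta\neq0$ and $A_\eta$ has exactly one positive eigenvalue there.

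Let $\lambda$ be the affine function on $P$ with gradient $-n_0$ that vanishes on $\Phi(n_0)$. There is a constant $c$ such that $m=\lambda+c\,\ell'$ is critical along $Z$. The gradient of $m$ is orthogonal to $\eta$, and $m=\lambda$ on $S$. Near $Z$, the surface $\pi(f(S))$ is the graph of $\lambda$ over the supporting plane. Let $Y$ be the coordinate field on $S$ corresponding to $v$, extended to a neighborhood of $Z$ in $M$. On $S$ near $Z$ we have $Ym=0$ exactly where $\mathbf n\perp v$. Transversality means that
\begin{equation}\label{transv}
\Hess m(Y,\cdot)|_{TS}\neq0\quad\text{along }Z.
\end{equation}
If $\dim\Delta\geq2$ at a point of $Z$, then $\Delta=\ker A_\eta=TS$ there by \eqref{X}, contrary to \eqref{transv}. So $Z\subset F$.

Apply Lemma \ref{frame} to $Z$. The frame is constant along $Z$, and we can order it so that $\zeta_2=\eta$ on $Z$, since this is possible at $x_0$. Then $\Hess m$ has rank one on $Z$, and $\Hess m(Y,Y)\neq0$ by \eqref{transv}. This number is positive, because the graph has a supporting plane at each $x_i$. So the gradient of $m$ is a positive multiple of $\zeta_1|_Z$.

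We show that $A_{\zeta_2}$ has rank one near $Z$. Otherwise there are $q_j\in U$ converging to a point $x\in Z$ such that $A_{\zeta_1}$ has rank one at $q_j$. Then $\ell_{q_j}$ converges to a positive multiple of $m$. Form the ridge of $m$ along $Z$ with respect to $Y$. For large $i$ the point $x_i$ lies on it, since $n_i\perp v$. Moreover $m(x_i)>0$, since $x_i$ is an interior point of $W$ whose tangent plane is not orthogonal to $n_0$. Fix such an $i$, and move the loop $\Lambda(x,x_i)$ slightly so that its first segment is the flow segment through $q_j$. For large $j$, the function $\ell_{q_j}$ is strictly convex on this segment with minimum $0$ at $q_j$, and it is positive on the rest of the loop. This contradicts Lemma \ref{loops}(b).

By Lemma \ref{frame}(a), $\zeta_2$ is now smooth near $Z$ and constant along the integral curves of $r$. Let $\sigma$ be an integral arc of $r$ extending $Z$ slightly at both ends. If $\sigma\subset F$, the tangent space is constant along $\sigma$. Then $\sigma\subset W$ and $m=0$ on $\sigma$, so $\sigma\subset Z$, which is absurd. Hence $\sigma$, and every nearby integral arc, meets $U$. The rank of $d\zeta_2$ is constant along integral curves of $r$, and it is one on $U$ by \eqref{codazzi}. So $\zeta_2$ has rank one near $Z$. Its level set through $Z$ is a smooth surface along which $\eta$ is normal. This surface lies in $\Sigma$, and so it is a neighborhood of $Z$ in $S$ which, after shrinking, lies in $W$. Thus $n_0\in G$, and the claim is proved.

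\medskip
\textbf{Step 5: Two-dimensional faces.} Let $\Phi=\Phi(n)$ be a two-dimensional face not contained in $Q$. By Step 3, each point of $\partial\Phi\setminus Q$ has exactly one preimage in $\oW$. By compactness these preimages form a lift $s$.

Let $y\notin Q$ be an exposed point of $\Phi$. By Step 4 there are $n_i\in G$ with $n_i\to n$ and $\Phi(n_i)\to\{y\}$. Hence $\mathbf n(s(y))=\pm n$, so the directions of $\Phi$ are tangent to $M$ at $s(y)$. Exposed points are dense among extreme points, and the tangent space is constant along lifted edges. So the same holds along all of $s$. Parametrize the boundary by arc length and differentiate the constant tangent fields given by these directions. We get $\alpha(s',s')=0$ almost everywhere. By \eqref{null}, the tangent space is constant along $s$. Step 2 now shows that $\Phi$ misses $Q$.

By Lemma \ref{fill}, $s$ extends to a lift of $\Phi$. This lift lies in $\Sigma$, and $A_\eta$ has rank at most one on it, so it lies in $W$. It is open and closed in $f^{-1}(\Phi)$. By \eqref{faces}, it equals $\oW\cap f^{-1}(\Phi)$.

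Every point of $\partial\cK\setminus Q$ thus has exactly one preimage in $\oW$. These preimages form a lift $s$ of $\partial\cK\setminus Q$. By invariance of domain it is an open subset of $S$, and it contains $\gamma(t)$.

It remains to extend $s$ over the face $\Phi_Q=\cK\cap Q$, if this is nonempty. The fibres of $f$ are finite. So $s$ has a limit at any point $y$ having arbitrarily small neighborhoods in $\partial\cK$ whose parts outside $Q$ are connected and nonempty. This settles the case where $\Phi_Q$ is a point. If $\Phi_Q$ is a segment, the limits from its two sides are lifts of the segment that agree at the endpoints, so they coincide. If $\Phi_Q$ is two-dimensional, we obtain a lift of $\partial\Phi_Q$ in $\oW\setminus W$. By Step 2 and Lemma \ref{fill}, it extends to a lift of $\Phi_Q$ in $\Sigma$.
\end{proof}

\section{Proof of Theorem \ref{main thm}}\label{s4}

Suppose that $\pi_1(M)$ is finite and nontrivial. Passing to a cover, we may assume that $\pi_1(M)=\Z/p$ for a prime $p$. Then Sections \ref{s2} and \ref{s3} apply. Also $M$ is orientable, since $\chi(M)=0$ and $b_1(M)=0$.

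The field $\nu$ defines a volume preserving flow on a double cover of $V$, which has finite volume. By Poincar\'e recurrence, we can choose the nullity geodesic $\gamma$ so that each of its points is a limit point of $\gamma(u)$ as $u\to+\infty$. Call $a\in J$ \emph{good} if the conclusion of Proposition \ref{sphere} holds for $t=a$.

First, each sphere $\cS_a$ separates its two local sides at $\gamma(a)$. Otherwise some loop would cross $\cS_a$ exactly once, transversely. It would then generate $H_1(M,M\setminus\cS_a;\Z)\cong H^2(\cS_a;\Z)=\Z$, which is impossible as $H_1(M;\Z)$ is finite.

Next, the spheres do not cross, in the following sense. Let $a,a^*$ be good, with $\ell_{a^*}\notin\operatorname{span}(\ell_a,\ell_a')$. Then
\begin{equation}\label{nocross}
\text{all nonflat points of }\cS_a\setminus\cS_{a^*}\text{ lie in one component of }\cS_a\setminus\cS_{a^*}.
\end{equation}
To see this, we note that $f(\cS_a\cap\cS_{a^*})$ lies in a face $\Phi$ of $\cK_a$. This is clear if it lies in $Q_a$. Otherwise the nonzero affine function $\ell_{a^*}|_{P_a}$ vanishes and is critical at a smooth point of $\partial\cK_a$. Its zero set is then a supporting plane containing $f(\cS_a\cap\cS_{a^*})$. The set $\partial\cK_a\setminus\Phi$ is connected. Its closure omits only the interior of $\Phi$, and only when $\Phi$ is two-dimensional. That interior lifts to flat points by \eqref{null}, which proves \eqref{nocross}.

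For fixed $a$, the parameters $a^*\in J$ with $\ell_{a^*}\in\operatorname{span}(\ell_a,\ell'_a)$ form a discrete set. Indeed, at an accumulation point the three independent functions $\ell_t,\ell_t',\ell_t''$ would lie in this two-dimensional span.

Call $(a,b)$ a \emph{return} if $a$ is good, $b\neq a$ and $\gamma(b)\in\cS_a$. Returns exist, because $\gamma$ crosses $\cS_a$ transversely at time $a$ and must later come back to the side it left. Fix one return, and let $I$ be the compact interval between its two parameters. For a return $(a,b)$ with $a,b\in I$, put
\[
\mu(a,b)=\Big|\int_a^b\kappa(\gamma(u))\,du\Big|.
\]
The curve $c=f\circ\gamma$ has curvature $\kappa$, so $|c'(u)-c'(a)|\leq\mu(a,b)$ between $a$ and $b$. The vector $e=e(\gamma(a))$ is orthogonal to $P_a$, and $c(a),c(b)\in P_a$. Thus $\la c',e\ra$ has mean zero between $a$ and $b$, while $\la c'(a),e\ra=1$. It follows that $\mu(a,b)\,|e|\geq1$. By Lemma \ref{slope}(a), there is therefore a constant $\mu_0>0$ with
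\begin{equation}\label{lower}
\mu(a,b)\geq\mu_0\quad\text{for all returns with }a,b\in I.
\end{equation}

Given such a return, choose a good $a^*$ strictly between $a$ and $b$, with $\ell_{a^*}\notin\operatorname{span}(\ell_a,\ell_a')$, which divides $\mu(a,b)$ into two parts each at most $\frac23\mu(a,b)$. This is possible because almost every point of $J$ is good. Suppose that on the closed interval between $a$ and $b$, the geodesic $\gamma$ meets $\cS_{a^*}$ only at time $a^*$. Then $\gamma(a)$ and $\gamma(b)$ lie in different components of $M\setminus\cS_{a^*}$. Both are nonflat points of $\cS_a$, so this contradicts \eqref{nocross}. Hence there is a return $(a^*,b^*)$ with $b^*$ in this interval, and
\[
\mu(a^*,b^*)\leq\tfrac23\,\mu(a,b).
\]
Repeating this construction contradicts \eqref{lower}. Theorem \ref{main thm} follows. \qed

\section{The simply connected case and higher codimension}\label{s5}

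The vanishing of the integrand $\delta$ alone does not force the leaves to close up, as an example of Florit and Ziller \cite{FZ16} shows. Take a smooth closed convex surface of revolution in $\R^2\times\R$ which agrees with the cylinder $S^1\times\R$ near height zero. Let $C_+$ and $C_-$ be its upper and lower halves. Then
\[
(C_+\times S^1)\cup(S^1\times C_-)\subset\R^2\times\R^2\times\R,
\]
where the last coordinate is the height in both pieces, is a nonnegatively curved $3$-sphere with $\delta\equiv0$. Its critical sets $\Sigma_t$ are discs. Here Lemma \ref{equality}(b) fails, and this is the only part of the proof that does.

The Veronese embedding realizes $\R P^3$ with constant positive curvature in $\R^9$. By Theorem \ref{main thm}, the least codimension in which $\R P^3$ can be immersed with nonnegative curvature therefore lies between three and six. Admissible frames are special to codimension two, and our argument does not address the next case.

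\begin{question*}
Does some nontrivial lens space admit an immersion into $\R^6$ with nonnegative sectional curvature?
\end{question*}

\end{document}
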